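\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\cY}{{\cal Y}}

\begin{document}

\begin{center}
{\large\bf Huygens' Principle for Maxwell's Equations and Weyl's\\
Neutrino Equation on Petrov type I Space-Times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract --- We show that neither Maxwell's equations nor Weyl's neutrino equation can satisfy Huygens' principle on a space-time of Petrov type I. No symmetry and no condition on the Ricci tensor is assumed. With the known results for types D, III and N, this solves Hadamard's problem for these equations in every Petrov type except II.
\end{quote}
\begin{quote}
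R\'esum\'e --- Ni les \'equations de Maxwell ni l'\'equation de Weyl ne satisfont au principe de Huygens sur un espace-temps de type I de Petrov. Le probl\`eme de Hadamard pour ces \'equations se ram\`ene ainsi au type II.
\end{quote}

\section{Introduction}

This paper concerns the source-free Maxwell equations and Weyl's neutrino equation,
\begin{equation}\label{eqs}
\nabla^{AA'}\phi_{AB}=0\,,\qquad\qquad \nabla^{AA'}\phi_A=0\,,
\end{equation}
on a four-dimensional space-time with a $C^\infty$ metric of signature $(+---)$. Their helicities are $h=1$ and $h=\frac12$. All statements are local, and the Newman--Penrose notation is the standard one.

One of these equations satisfies {\it Huygens' principle} if the value of a solution at a point depends only on the Cauchy data near the light cone of that point. Equivalently, the retarded and advanced fields of point sources vanish inside the light cone \cite{gun88,wun79}. {\it Hadamard's problem} \cite{had} asks for all metrics with this conformally invariant property. The known examples \cite{kun,wun79} are conformal to the plane waves
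\begin{equation}\label{pw}
ds^2=2\,du\,\big(dw+H_{ij}(u)x^ix^j\,du\big)-(dx^1)^2-(dx^2)^2\,,
\end{equation}
flat space included. It is conjectured that there are no others; see the survey \cite{bsw}.

Huygens' principle implies an infinite sequence of tensorial conditions. For both equations the first is the vanishing of the Bach tensor \cite{gw,wun79},
\begin{equation}\label{bach}
B_{ab}=0\,.
\end{equation}
Carminati and McLenaghan proposed to solve the first few conditions in each Petrov type separately. For the equations (\ref{eqs}) their programme has given the following result \cite{cm,wun89,mw,ms}.

\begin{theorem}\label{known}
Neither equation (\ref{eqs}) satisfies Huygens' principle on a space-time of Petrov type D or III. A space-time of type N on which one of them does is conformal to a plane wave.
\end{theorem}

The conjecture is also known for conformally empty space-times \cite{gw,wun79}, and there are partial results for type II \cite{ccmw}. Anderson, McLenaghan and Sasse \cite{ams} applied the same method to the non-self-adjoint scalar equation in type III. The method depends on a repeated principal spinor, and it has not settled type I, the generic case.

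In the next section we settle that case. We use the vanishing of the tail between two points of a null geodesic, instead of its first Taylor coefficients. This is an algebraic relation between the jets of two light cones. It therefore persists on their Zariski closure, where conjugate points appear, and it forbids fold caustics there.

Several ideas come from earlier work. Chalykh, Feigin and Veselov \cite{cfv} read Huygens' principle off complex singularities, for potentials in flat space. Friedlander \cite{fri} found that the fronts of undistorted waves in flat space are cyclides of Dupin, whose caustics are curves. We use the space of complex null geodesics \cite{leb} and Penrose's limit \cite{pen}, which Harte and Drivas \cite{hd} applied to Green functions near caustics.

\section{Main Theorem}

\begin{theorem}[Main Theorem]\label{main}
If Maxwell's equations or Weyl's neutrino equation satisfy Huygens' principle, then the Weyl tensor is nowhere of Petrov type I.
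\end{theorem}

By Theorem \ref{known}, a region of constant Petrov type is then either locally conformal to (\ref{pw}) or of type II. We do not exclude type II, so the conjecture remains open in that one case.

\medskip
\noindent{\bf Proof}

Suppose that there is a counterexample. We may take it to be analytic. Indeed, the Taylor coefficients of the tail on the diagonal are differential polynomials in a tetrad and its inverse, and for analytic metrics their vanishing is equivalent to Huygens' principle. By the Ritt--Raudenbush theorem finitely many of these equations imply the rest. The Thomas decomposition for an orderly Riquier ranking splits them into finitely many passive systems, according to the vanishing or non-vanishing of certain differential polynomials \cite{rob}. Our metric solves one of these systems on an open set where it has type I. Riquier's existence theorem \cite{riq}, with real polynomial initial data, gives an analytic solution with the same 2-jet at a point.

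From now on the metric is analytic and of type I, and Huygens' principle holds. We prove two contradictory statements.

\begin{proposition}\label{p1}
On some open set, one of the real principal null congruences is geodesic.
\end{proposition}

\begin{proposition}\label{p2}
No real principal null congruence is geodesic on an open set.
\end{proposition}

\subsection{Skies and their Zariski closure}

Let $M$ be the complexification of a small convex domain, which we shrink when convenient. {\it Generic} means outside countably many proper analytic subsets. Null geodesics are called {\it rays}. For a ray with parallel tangent $\pi^A\tilde\pi^{A'}$ we put $\Psi_0=\Psi_{ABCD}\pi^A\pi^B\pi^C\pi^D$.

The rays form a contact manifold $N$ of dimension five. Those through $x$ form a Legendre surface $S_x$, the {\it sky} of $x$, which we identify with the quadric of null directions at $x$. It is ruled by two families of {\it null lines}. Its sections by the planes $v^\perp$, with $v\cdot v\neq0$, are called {\it circles}.

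The contact hyperplane $W$ at a ray $\gamma$ is the symplectic space of Jacobi fields with values in the screen $\dot\gamma^\perp/\dot\gamma$. Those vanishing at $x$ form the tangent plane $L_x$ of $S_x$. The Lagrangian planes of $W$ form a quadric $Q\subset\mathbb P^4$. The lines of $Q$ are the pencils of planes containing a given vector.

In a Darboux chart a Legendre surface through $\gamma$ is the 1-jet of a function $f(\theta)$, $\theta\in\mathbb C^2$, with $\gamma$ at $\theta=0$. We write $A$ and $T$ for the second and third derivatives of $f$ at $0$, and $T(e)$ for $T(e,e,e)$. Thus $A$ is an affine coordinate on $Q$. When $x$ moves along $\gamma$, the form $\dot A$ represents the conformal metric of $S_x$. It is nondegenerate, and definite for real $x$ and $\gamma$.

Two Legendre surfaces are {\it conjugate} at $\gamma$ if
\[
D=\det(A_1-A_2)=0\,.
\]
For fixed $A_2$ this is a tangent hyperplane section of $Q$. They are {\it simply conjugate}, with {\it kernel} $e$, if $L_1\cap L_2=\mathbb Ce$. If the first is a sky moving along $\gamma$, then $\dot D$ is a nonzero multiple of $\dot A_1(e,e)$. So $D$ has a simple zero exactly when $e$ is non-null in that sky.

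Let $X_\gamma$ be the Zariski closure of the set of jets $(A,T)$ of the skies of the points of $\gamma$. Let $Y_\gamma\subset Q$ be that of their tangent planes. Both are irreducible. A hypersurface through $x$ gives a Darboux chart in which the graph of $f$ is the trace of a light cone. In this chart the jets of the sky of $\exp_x(rk)$ are Laurent series in $r$, with coefficients rational in $k$ and holomorphic in $x$. Hence, for generic $\gamma$, the equations of $X_\gamma$ and $Y_\gamma$ can be taken rational in $k$ and meromorphic in $x$.

\begin{lemma}\label{real}
Let $\gamma$ be a real ray on which $\Psi_0\not\equiv0$.

(a) If $Y_\gamma$ lies in a hyperplane, then $\Psi_0/\overline\Psi_0$ is constant on $\gamma$.

(b) Some element of $X_\gamma$ is simply conjugate to the sky of a real point of $\gamma$, with non-null kernel.
\end{lemma}

\pf (a) A hyperplane containing $Y_\gamma$ is given by a trace-free endomorphism of $W$, symmetric for the symplectic form, which preserves every $L_x$. It therefore acts on Jacobi fields pointwise, $J\mapsto cJ$. By Jacobi's equation $c$ is parallel and commutes with the tidal curvature. It is also symmetric and trace-free. Taking $c$ real proves (a).

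Two independent real $c$ would force $\Psi_0\equiv0$. So $Y_\gamma$ is not a conic. Nor does it lie in a tangent hyperplane of $Q$, for which $c^2=0$.

(b) Suppose first that $\dim Y_\gamma\ge2$. At a generic real $x$ the real tangent space of $Y_\gamma$ contains a definite form, and hence also an indefinite one. So $D(x,\cdot)$ changes sign on the real points near $x$. This gives simply conjugate planes with real, hence non-null, kernels. They move with $x$, so they can be taken generic and lifted to $X_\gamma$.

Now let $Y_\gamma$ be a curve. On its normalization let $\Omega$ be the set where ${\rm Im}\,A>0$, a condition independent of the real chart. It is not empty, since $\dot A$ is definite, and its boundary consists of finitely many analytic arcs and points.

Suppose that ${\rm Im}\,A$ has rank one at a generic point $y$ of a boundary arc, with real kernel $e$. Hopf's lemma, applied to the positive harmonic function ${\rm Im}\,A(e,e)$, gives $\dot A(e,e)\neq0$ at $y$. Thus both partial derivatives of $D$ are nonzero at $(y,\bar y)$. The component of $D=0$ through this point dominates both factors and contains the required pairs.

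Otherwise all boundary arcs are real. Then $\Omega$ and its complex conjugate together are dense, so every plane of $Y_\gamma$ conjugate to a real $x$ comes from $\partial\Omega$. For generic $x$ there are such planes besides $L_x$, because $\deg Y_\gamma>2$ and $D(x,\cdot)$ has only a double zero at $x$. They move with $x$, so they are real, and their kernels are real. \qed

The next lemma is the only use of Huygens' principle in Proposition \ref{p1}.

\begin{lemma}\label{fold}
For generic $\gamma$ there is a dense Zariski open subset of $X_\gamma$ in which every simply conjugate pair satisfies $T_1(e)=T_2(e)$.
\end{lemma}

\pf The assertion is algebraic in the equations of $X_\gamma$, so it suffices to treat real $\gamma$. Let $\Sigma$ be a transverse hypersurface, with coordinates $(w,\theta)$ in which the light cones of points of $\gamma$ are graphs $w=f(\theta)$. Take points $q$ before $\Sigma$ and $p$ after it.

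Consider the retarded field of a point source at $q$ and the advanced field of one at $p$. For Maxwell's equations we take dipole sources and use the potentials. By Hadamard's construction each field has on $\Sigma$ an expansion
\begin{equation}\label{wave}
\sum_{k\le1}a_k(\theta)\,\delta^{(k)}(w-f(\theta))\,,
\end{equation}
where negative orders denote primitives. We choose the sources so that $a_1(0)$ is a fixed nonzero polarization.

Green's formula expresses a component at $p$ of the field of $q$ as the integral over $\Sigma$ of the conserved current of the two fields. This current is $\bar\phi'_{A'}\phi_A$, or $\bar A'\wedge*F-A\wedge*\bar F'$ with $F=dA$. Integration in $w$ gives
\[
\sum_{k\le K}\int c_k(\theta)\,\delta^{(k)}(f_p-f_q)\,d^2\theta\,,\qquad K=2h+1\,.
\]
Here $c_k$ is bilinear in the amplitudes of the two fields, and $c_K(0)$ is a nonzero constant.

This expression vanishes when $p$ lies slightly to the future of $\gamma$. Let $p$ return to $\gamma$. The function $f=f_q-f_p$ then has a definite Hessian $A$ at $0$, and Laplace's expansion \cite[\S7.7]{hor} gives
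\begin{equation}\label{tail}
\sum_{k=0}^K\sum_{m=0}^{2k}\frac{(-1)^m}{m!\,(k+m)!}
\Big(\tfrac12A^{-1}(\partial,\partial)\Big)^{k+m}(R^mc_k)(0)=0\,,
\qquad R=f-\tfrac12A(\theta,\theta)\,.
\end{equation}

After multiplication by $D^{3K}$ this is polynomial in the jets of the two waves. It therefore holds on the product of the Zariski closures of the two families of jets, amplitudes included. At a simply conjugate pair $DA^{-1}$ is a nonzero multiple of $e\otimes e$. Only the term $k=K$, $m=2K$ survives there, and it is a nonzero multiple of $(T_1(e)-T_2(e))^{2K}$.

Finally, $(A,T)$ is meromorphic along $\gamma$ across $\Sigma$. So each closure projects onto a dense constructible subset of $X_\gamma$. \qed

\subsection{Focal curves}

In this subsection we assume that $Y_\gamma$ spans $\mathbb P^4$ for generic $\gamma$. Let $\cY\to N$ be the family of these varieties.

\begin{lemma}\label{gen}
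On $X_\gamma$ the form $T$ is a rational function of $A$. It defines, on a dense open part of $\cY$, a foliation whose leaves project to Legendre surfaces.
\end{lemma}

\pf If $\dim Y_\gamma\ge2$, then $Y_\gamma$ is $Q$ or is cut from $Q$ by a hypersurface of degree at least two. A generic line of $Q$ meets it at least twice. So for generic $L\in Y_\gamma$ and $e\in L$, Lemma \ref{fold} determines $T(e)$.

If $Y_\gamma$ is a curve, differentiating $A\in Y_\gamma$ along a sky determines $T_{ijk}$ up to a term $b_i\dot A_{jk}$. Such a term is symmetric only if $b=0$.

The resulting plane field is tangent to $\cY$ and integrable along the true skies. These conditions are algebraic on each fibre, so they hold throughout. \qed

We call the leaves {\it generalized skies}. The tangent space of a local leaf space at $S$ consists of sections of the contact line bundle over $S$. At a true sky it contains the four-dimensional space of sections $k\mapsto\xi\cdot k$, $\xi\in T_xM$, which maps $S$ locally isomorphically onto a smooth quadric. We call any such space a {\it quadric system}. Its existence is a constructible condition on each fibre of $\cY$, so a generic leaf has one.

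If $\dim Y_\gamma=1$, a local leaf space is four-dimensional, and the quadric system gives it a complex conformal structure. Locally $\cY$ is its bundle of null directions, with the contact form pulled back from $N$. So $N$ is also its space of rays. We call such a leaf space a {\it companion} of $M$. It has the same $\cY$ as $M$, and the next two lemmas hold in it as well.

\begin{lemma}\label{foc}
Let $S$ be a generic generalized sky, $\gamma\in S$ and $x\in\gamma$.

(a) Suppose that $S$ and $S_x$ are simply conjugate at $\gamma$, and that $D\not\equiv0$ as $x$ moves along $\gamma$. Then $T_S(e)=T_x(e)$.

(b) If moreover $e$ is non-null, then near $\gamma$ the surface $S$ consists of the rays normal to a non-null curve $\Gamma$ through $x$.

(c) If $L_S=L_x$, the cubic $T_S-T_x$ is zero or has a multiple root in a null direction.
\end{lemma}

\pf (a) The pair is a limit of conjugate pairs on generic rays of $S$. Lemma \ref{fold} applies to these.

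(b) Consider the three-dimensional manifold of pairs $(\gamma',x')$ with $x'\in\gamma'\in S$. In it $D=0$ is a smooth surface, along which the projection to the space-time has kernel $e$. The derivative of $D$ along $e$ is a multiple of $T_S(e)-T_{x'}(e)$, which is zero. So the surface is mapped with rank one onto a curve $\Gamma$, to which the rays are normal. If $v$ is its tangent at $x$, then $v^\perp\cap S_x$ contains a curve with non-null tangent $e$. Hence $v$ is non-null.

(c) Put $c=T_S-T_x$, and choose linear coordinates with $\dot A=\zeta\tz$. On the ray $\varepsilon\theta$ of $S$, the conjugate points are given to first order in $\varepsilon$ by $\det(c''(\theta)-r\dot A)=0$. Suppose that neither $c_{\zeta\zeta}$ nor $c_{\tz\tz}$ vanishes identically. The two kernels then tend to the directions $c_{\zeta\zeta}(\theta)d\zeta^2=c_{\tz\tz}(\theta)d\tz^2$. By (a) both are roots of $c$, so they do not depend on $\theta$. With these directions as axes $c''$ is diagonal, so $c$ is a sum of two cubes. As both axes are roots, $c=0$, a contradiction. \qed

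We call $\Gamma$ a {\it focal curve}, and $v^\perp\cap S_x$ its circle at $x$. Unless stated otherwise, focal curves are generic.

\begin{lemma}\label{null}
For a focal curve with tangent $v$, put $\Lambda=v\cdot v$, $a=\nabla_vv$ and $b=\nabla_va$.

(a) The curve cannot be a Puiseux arc that ends at a point of the space-time with a null limiting tangent.

(b) Suppose that, along a convergent sequence of points on focal curves, $v$ tends to a nonzero null vector, $a$ converges, $b$ is bounded, and $\dot\Lambda,\ddot\Lambda=O(\Lambda)$. Then the limit of $a$ is null.
\end{lemma}

\pf Choose parallel null vectors $l,n$ along the curve, with $l\cdot n=1$, and a parameter $t$ with $v\cdot n=1$. Then $v$ and its null normals $k$ have the form
\[
v=l+y+\tfrac12(\Lambda-y^2)n\,,\qquad k=l+(y-p)-\tfrac12(y-p)^2n\,,\qquad p^2=\Lambda\,,
\]
with $y,p$ orthogonal to $l,n$. Hence
\[
a\cdot k=\tfrac12\dot\Lambda-\dot y\cdot p\,,\qquad b\cdot k=\tfrac12\ddot\Lambda-\dot y^2-\ddot y\cdot p\,.
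\]
We take $p=\sqrt\Lambda\,\omega$, where $\omega$ is a fixed generic vector with $\omega^2=1$.

Let $z=\exp_x(rk)$, and let $G$ be Synge's function of $z$ and a variable point. The skies of the points of $\Gamma$ form a generating family for $S$. So the restriction of $G$ to $\Gamma$ is, up to a nonzero factor, stably equivalent to $f_S-f_z$. Lemma \ref{foc}(a) thus says that $\dddot G=0$ at a simple root $r$ of $\ddot G=0$.

At $x$ we have $\nabla G=-rk$. The tensor $\nabla^2G-g$ is $O(r^2)$ and annihilates $\nabla G$. This identity, its derivative, and $v-k=O(|\Lambda|^{1/2})$ give
\begin{align*}
\ddot G&=\Lambda-r\,a\cdot k+O(r^2\Lambda)\,,\\
\dddot G&=\tfrac32\dot\Lambda-r\,b\cdot k+O\big(|r\Lambda|+|r|^2|a||\Lambda|^{1/2}\big)\,.
\end{align*}
If $\Lambda/(a\cdot k)\to0$, there is a simple root $r\sim\Lambda/(a\cdot k)$, and we obtain
\begin{equation}\label{circ}
\tfrac12\ddot\Lambda-\dot y^2-\ddot y\cdot p=
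\frac{3\dot\Lambda}{2\Lambda}\big(\tfrac12\dot\Lambda-\dot y\cdot p\big)(1+o(1))+O(\Lambda)\,.
\end{equation}

In (b), either $\dot y\to0$, or (\ref{circ}) applies and gives $\dot y^2\to0$. Since $a\cdot a=\dot y^2$, this proves (b).

In (a), let $\Lambda$ have order $t^m$, $m>0$, and let $\dot y$ have order $t^\alpha$. Then (\ref{circ}) applies. If $\alpha\le m/2-1$, the difference of the equations for $\omega$ and $-\omega$ gives $\alpha=3m/2$, which is absurd. Otherwise the terms in $y$ are negligible, and $m(m-1)/2=3m^2/4$, which is absurd too. \qed

The elements of a quadric system of $S$ are variations $\xi$ of $\Gamma$, the corresponding sections being $\xi\cdot k$. Suppose that $e$ is non-null for the quadric of the system also. Then evaluation at $x$ maps the system onto $T_xM/v\simeq v^\perp$. Let $\eta$ span the kernel, and put $q=\nabla_v\eta$. Choose, linearly in $k\in v^\perp$, an element $\xi_k$ with value $k$ at $x$.

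\begin{lemma}\label{root}
On the circle, $q\cdot k$ is not identically zero, and it divides $k\cdot\nabla_v\xi_k$. Where $q\cdot k\ne0$, the system maps $S$ locally isomorphically onto its quadric, and the circle to a curve with non-null tangent.
\end{lemma}

\pf The 1-jet of a section at $k$ is given by the value of $\xi$ modulo $k$ and $v$, and by its derivative along $\Gamma$. If $q\cdot k\equiv0$, then $\eta$ would vanish to second order along the circle. Its Hessian would be degenerate, which is impossible for a tangent plane section of a smooth quadric.

Where $q\cdot k\neq0$, all 1-jets are attained. The image of the circle spans a plane, so it is a smooth conic. The section vanishing to second order at $k$ is
\[
(q\cdot k)\,\xi_k-(k\cdot\nabla_v\xi_k)\,\eta\,.
\]
It is also the polar, with respect to the quadric, of the evaluation $\xi\mapsto\xi\cdot k$. This polar is linear in $k$. Its value at $x$ is proportional to $k$ on the whole circle, hence a constant multiple of $k$. So the ratio $(k\cdot\nabla_v\xi_k)/(q\cdot k)$ is linear in $k$. \qed

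\begin{lemma}\label{flat}
Suppose that the circles of all focal curves pass through the direction of a real geodesic null field $n$. Then $n$ is principal.
\end{lemma}

\pf Suppose that $\Psi_0\not\equiv0$ on a ray $\gamma$ of the congruence. Take $x$, an element $y\in X_\gamma$ and a kernel $e$ as in Lemma \ref{real}(b). Let $\gamma_\varepsilon$ be a generic analytic arc of rays through $\gamma$, with variation field $J$. The limit of the varieties $X_{\gamma_\varepsilon}$ contains the jets of all true skies through $\gamma$, so it contains $X_\gamma$.

There are therefore generic $y_\varepsilon\to y$, conjugate to points $x_\varepsilon\to x$. The 2-jet of the corresponding circle at $\gamma_\varepsilon$ is determined by the two jets $(A,T)$. So these circles converge to a smooth circle tangent to $e$.

They contain the two points $\gamma_\varepsilon$ and $n(x_\varepsilon)$ of the sky. Since $n$ is geodesic, these points differ by $\varepsilon(\nabla_nJ-\nabla_Jn)+o(\varepsilon)$. Hence $\nabla_nJ-\nabla_Jn$ has the direction of $e$, which is false for generic $J$. \qed

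\subsection{Proof of Proposition \ref{p1}}

We distinguish three cases, according to the generic $Y_\gamma$.

\medskip
\noindent{\bf (i) $Y_\gamma$ lies in a hyperplane}

By Lemma \ref{real}(a), $\overline\Psi_0\nabla_k\Psi_0=\Psi_0\nabla_k\overline\Psi_0$ is a polynomial identity in $\pi$ and $\bar\pi$. So $\Psi_0$ divides $\nabla_k\Psi_0$. A ray that starts in a principal direction therefore stays principal, as required.

\medskip
\noindent{\bf (ii) $Y_\gamma$ spans $\mathbb P^4$ and $\dim Y_\gamma\ge2$}

Let $x$ be generic. In stereographic coordinates on $S_x$, the sections given by $T_xM$ are spanned by $1,\zeta,\tz,\zeta\tz$. The leaf space has dimension at least five, so $S_x$ can be moved with a velocity $\phi$ outside this span. Then $\phi_{\zeta\zeta}$ and $\phi_{\tz\tz}$ are not both zero.

A generalized sky with a focal curve through $x$ can be moved so as to stay conjugate. By Lemma \ref{fold}, $e$ is tangent to $D=0$, so the two surfaces continue to meet along a curve. Their velocities thus agree on the circle, where $\phi$ therefore has the form $\xi\cdot k$. For a circle with unit tangent $e$ and curvature $\kappa$ this means
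\begin{equation}\label{third}
\partial^3\phi(e,e,e)+3\kappa\,\partial^2\phi(e,e^\perp)=0\,.
\end{equation}

A generic direction $e$ is a kernel, as we saw in Lemma \ref{gen}, and (\ref{third}) determines its circle. The circles with a given tangent at a given point form a tangent line of the quadric in $\mathbb P(T_xM)$. So the tangents $v$ of focal curves fill a surface of degree one, say $n^\perp$, apart from components of lower dimension.

Suppose that $n$ is non-null. In suitable coordinates $\kappa=-\partial U(e^\perp)$, with $U=\log(1+\zeta\tz)$. For $P=\phi_{\zeta\zeta}$, equation (\ref{third}) gives
\[
P_\zeta=-3U_\zeta P\,,\qquad P_{\tz}=U_{\tz}P\,.
\]
As $U_{\zeta\tz}\neq0$, we get $P=0$. Likewise $\phi_{\tz\tz}=0$, a contradiction.

So $n$ is null, and being unique it is real at real points. With $n$ at infinity, (\ref{third}) shows that $\phi$ is a quadratic polynomial. It then gives $\kappa=0$ for the lower-dimensional components too. Thus all circles pass through $n$.

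For generic $e$ Lemma \ref{root} applies. All varied curves are orthogonal to $n$, so $q\cdot n=0$. Hence
\[
0=n\cdot\nabla_v\xi_n=-v\cdot\nabla_nn
\]
for generic $v\in n^\perp$. So $n$ is geodesic, and Lemma \ref{flat} finishes this case.

\medskip
\noindent{\bf (iii) $Y_\gamma$ is a curve spanning $\mathbb P^4$}

Every component of $D=0$ in $Y_\gamma\times Y_\gamma$ dominates both factors. On a component other than the diagonal, the generic kernel is therefore null for both planes or for neither. We speak of {\it null} and {\it non-null components}. By Lemma \ref{real}(b) there is a non-null one.

The equations of $Y_\gamma$ are rational in $k$. Hence the focal curves through a generic $x$ form finitely many algebraic one-parameter families. In each the direction of $v$ varies, since the circles cover the sky. The acceleration is an algebraic function of this direction, meromorphic in $x$. We parametrize each family by a compact Riemann surface on which the unit tangent $\hat v$ is meromorphic.

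The curves near a given focal curve are the points of a companion. In Lemma \ref{root}, $q$ is the derivative of $\hat v$ along the family. For any local field $v$ of directions of the family, $\nabla_v\xi_k\equiv\nabla_kv$ modulo $v$ and $q$. Therefore
\begin{equation}\label{div}
q\cdot k\quad\hbox{divides}\quad k\cdot\nabla_kv\quad\hbox{on the circle.}
\end{equation}

\begin{lemma}\label{tan}
For two families, possibly equal, put $F(\lambda,\mu)=\hat v_1(\lambda)\cdot\hat v_2(\mu)$. Then $F_\lambda=0$ on every component of $F^2=1$ on which both parameters vary.
\end{lemma}

\pf Suppose not, and take a generic point of such a component, with $F=1$ after a change of sign. Then $F_\mu\ne0$ too. The circles are distinct, and they touch at the ray $\gamma$ with direction $k=\hat v_1-\hat v_2$. Also $q_1\cdot k$ and $q_2\cdot k$ are nonzero.

Let $S_i$ be the two generalized skies, regarded as skies of points $y_i$ of companions $M_i$. By Lemma \ref{root}, $N$ is near $\gamma$ the space of rays of both companions. The common tangent $e$ is non-null in $M$, $M_1$ and $M_2$.

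{\it Step 1: $L_1=L_2$.} Choose a chart with $f_x=0$ and $e=\partial/\partial\theta_1$. Give $\theta_1,\theta_2$ the weights $1,2$. To lowest weight,
\[
f_i=h_i(\theta_2-\kappa_i\theta_1^2)^2\,,\qquad h_i\ne0\,,\quad\kappa_1\neq\kappa_2\,.
\]
If $h_1\ne h_2$, Lemma \ref{foc}(b) in $M_1$ shows that $df_1=df_2$ on a curve $\theta_2=\kappa\theta_1^2+\cdots$. Then
\[
h_1(\kappa-\kappa_1)=h_2(\kappa-\kappa_2)\,,\qquad h_1\kappa_1(\kappa-\kappa_1)=h_2\kappa_2(\kappa-\kappa_2)\,,
\]
which is impossible. So $h_1=h_2$, and $e$ is a simple root of the cubic $c=T_2-T_1$.

By Lemma \ref{foc}(c), $c$ has a double root that is null in both companions. In suitable linear coordinates $\alpha,\beta$ on $L_1$, with $\alpha(e)=0$, we have
\begin{equation}\label{cub}
c=\alpha\beta^2\,,\qquad \dot A_i\propto\beta(\alpha-b_i\beta)\,,\qquad b_i\neq0\,.
\end{equation}

{\it Step 2: there is a null component.} Consider the conjugate points of $S_2$ in $M_1$ on the rays $\varepsilon\theta$, for generic $\theta$. They form a Puiseux arc ending at $y_1$. By (\ref{cub}) their kernels tend to the null direction $\beta=0$. If the kernels were non-null, the arc would be a focal curve. Its limiting tangent would be orthogonal to a totally null plane, and hence null, contrary to Lemma \ref{null}(a).

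At real points of $M$ complex conjugation exchanges the two null directions of $L$. So at a generic point of $\cY$ each of them is the kernel of a null component.

{\it Step 3: a generic null line.} Fix $y_1$ and move $x$ along its focal curve. The point $\gamma$ moves in $S_1$ with a velocity $\theta\neq0$, while $y_2$ moves so that $S_2$ keeps second-order contact with $S_1$. The variation of $f_2$ has zero 1-jet, so $\partial_\theta c$ is proportional to $\dot A_2$. Thus $\alpha(\theta)=-2b_2\beta(\theta)$.

We cannot have both $b_1=-2b_2$ and $b_2=-2b_1$. Exchanging the indices if necessary, assume $b_1\neq-2b_2$. Let $\ell$ be the null line of $S_1$ through $\gamma$ with direction $e'$ given by $\alpha=b_1\beta$. It is transverse to $\theta$. So $\ell$ varies while $y_1$ is fixed, and is a generic null line of $M_1$.

{\it Step 4: a third sky.} The null lines of one ruling in the skies of $M_1$ form its projective spinor bundle ${\cal C}_1$. This bundle carries the Pfaffian system $\pi_Adx^{AA'}=0$, which has no Cauchy characteristics. The elements of the system are the null covectors of $M_1$. Its pull-back to the bundle of null directions is the annihilator of the symplectic orthogonal of $e'$ in $W$.

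By Step 2, near a generic point of $\ell$ a null component identifies the bundle of null directions of $M_1$ with that of a companion $M_3$, preserving the ray and $e'$. The identification preserves the pulled-back system, and so also its characteristics, the null lines. It descends to a local isomorphism ${\cal C}_1\to{\cal C}_3$ of Pfaffian systems, and therefore extends along the whole of $\ell$.

We obtain a sky $S_3\supset\ell$ of $M_3$, and $N$ is the space of rays of $M_3$ near $\gamma$. Along $\ell$, the lines $L_1/e'$ and $L_3/e'$ are spanned by the vertical vectors of ${\cal C}_1$ and ${\cal C}_3$. Their symplectic product is linear on $\ell$ and not identically zero. So its zero is simple.

{\it Step 5: the contradiction.} Suppose that $L_3\neq L_1$ at $\gamma$. Then $D(L_3,L_1)\not\equiv0$ as $y_3$ moves along $\gamma$. Otherwise the kernel would stay null, hence equal to the moving direction $e'$ common to $M_1$ and $M_3$, and nearby points of $M_1$ would be conjugate. Lemma \ref{foc}(a) in $M_3$ now gives $T_1(e')=T_3(e')=T_2(e')$. But $c(e')\neq0$ by (\ref{cub}).

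So $L_3=L_1$. The cubic $T_3-T_1$ is nonzero by Step 4. It has a double root at $e'$, since $\ell\subset S_1\cap S_3$. It vanishes on $e$, by Lemma \ref{foc}(a) in $M$. Hence
\[
T_3-T_2=\alpha\big(c_0(\alpha-b_1\beta)^2-\beta^2\big)\,,\qquad c_0\neq0\,.
\]
The only possible multiple root of this cubic is $e$, which is non-null. This contradicts Lemma \ref{foc}(c) in $M_2$. \qed

We can now classify the families. Let $V_i\subset T_xM$ be the span of the $i$-th family. If $F^2\not\equiv1$, Lemma \ref{tan} shows that, for generic $\lambda$, the function $F_\lambda^2/(1-F^2)$ has no poles in $\mu$. So it depends on $\lambda$ alone. Thus in all cases
\[
F_\lambda\equiv0\qquad\hbox{or}\qquad F=\cos\big(\varphi_1(\lambda)+\varphi_2(\mu)\big)\,.
\]
The scalar product therefore has rank at most two on each $V_i\times V_j$. Taking $i=j$, we see that $V_i$ is a nondegenerate 2-plane, a 2-plane with one null direction $n_i$, or a null hyperplane $n_i^\perp$.

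\smallskip
{\it Some $V_i$ is a nondegenerate 2-plane.} Let $l=o\,\tilde\iota$ and $l'=\iota\,\tilde o$ be its null directions. With $v=l+\lambda l'$, the focal curves satisfy $\dot\lambda=\Phi(x,\lambda)$, where $\Phi$ is algebraic in $\lambda$. Expand $\Phi$ in a Puiseux series at $\lambda=0$, near a generic $x$.

If the leading exponent were less than one, a four-parameter family of solutions would reach $\lambda=0$ as Puiseux arcs, contrary to Lemma \ref{null}(a). So $\Phi=O(\lambda)$, and $\nabla_ll$ is null by Lemma \ref{null}(b). Hence one of the two spinors of $l$, say $o$, keeps its direction along $l$.

The vector $k=o\,\tilde o$ is orthogonal to $V_i$. So (\ref{div}) gives $k\cdot\nabla_kl=0$, which says that $o$ keeps its direction along $k$. Together these give $o^Ao^B\nabla_{AA'}o_B=0$. On real points $o^A\bar o^{A'}$ is thus geodesic and shear-free, and therefore principal.

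\smallskip
{\it No $V_i$ is a nondegenerate 2-plane.} We claim that $n_i\cdot n_j=0$ for all $i,j$. For two hyperplanes this follows from the bound on the rank.

If $V_j$ is a 2-plane, then $\hat v_j=e_1+\mu n_j$, and $F$ is affine in $\mu$. If $n_j\perp V_i$ the claim holds. Otherwise the zeros of $F\mp1$ are simple, so by Lemma \ref{tan} they are fixed, and $F_\lambda\equiv0$. When $V_i$ is a 2-plane, this gives $n_i\cdot n_j=0$. When $V_i$ is a hyperplane, the pairing has rank one, so $n_i\in V_j$ and again the claim holds.

At a real point the complex conjugate of a family is a family. So $n_i\cdot\bar n_i=0$, and every $n_i$ is real. Orthogonal real null vectors are proportional. Hence all circles pass through one real direction $n$.

It remains to see that $n$ is geodesic. Since $q\cdot n=0$, (\ref{div}) gives $v\cdot\nabla_nn=0$ for $v\in V_i$. This suffices if $V_i=n^\perp$. If $v=e_1+\mu n$, then $q=n$, and $q\cdot k$ has a double zero at $n$. With $e_2$ a unit vector orthogonal to $n$ and $e_1$, (\ref{div}) gives
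\[
e_2\cdot\nabla_nv+n\cdot\nabla_{e_2}v=0\,.
\]
The coefficient of $\mu$ is $e_2\cdot\nabla_nn$. So $n$ is geodesic, and Lemma \ref{flat} completes the proof of Proposition \ref{p1}. \qed

\subsection{Proof of Proposition \ref{p2}}

Let $l^a=o^A\bar o^{A'}$ be a geodesic principal congruence, with parallel dyad. Then $\Psi_0=0$, and $\Psi_1\neq0$ because the type is I. Rescale the metric so that $\Phi_{00}=0$. The tidal curvature of each ray $\gamma$ of the congruence now vanishes.

Take Fermi coordinates $(u,w,x^1,x^2)$ along $\gamma$, and put $\zeta=x^1+ix^2$. Replacing $(w,x)$ by $(\varepsilon^2w,\varepsilon x)$ and dividing by $\varepsilon^2$ gives metrics
\[
g_\varepsilon=2\,du\,dw-|dx|^2+\varepsilon g_1+O(\varepsilon^2)\,,
\]
all of which satisfy Huygens' principle. The light cone of $(s,0,0)$ meets $\Sigma=\{u=0\}$ in
\[
w=f=z|x|^2+\varepsilon f_1(z,x)+O(\varepsilon^2)\,,\qquad z=-1/(2s)\,,
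\]
where $f_1$ is a cubic form in $x$.

We use (\ref{tail}) again, now with sources polarized along $o$, so that the field component tested is $\phi_0$. For Maxwell's equations we take the gauge $A_w=0$. For $\varepsilon=0$ the current on $\Sigma$ involves only the {\it transverse part} of the wave, $\phi_1$ or $(A_1,A_2)$, through its positive Hermitian product. After division by $z^{2h+1}$, and with a suitable orientation, this part is $\zeta^{2h}\delta'(w-z|x|^2)$ times a constant polarization. The remaining components of the flat wave are polynomial in $z$.

Replace $\delta^{(k)}(w-f)$ by its symbol $i^ke^{-if}$ in (\ref{wave}). By the scaling, the transverse part becomes
\[
e^{-iz|x|^2}\big(p+\varepsilon(p_0+p_1+p_2)+O(\varepsilon^2)\big)\,.
\]
Here $p$ does not depend on $z$, and $p_j$ is a homogeneous polynomial in $x$ of degree $2h+3-2j$. We have $p_0=-if_1p$, and $p_1$ is the first correction to the leading amplitude. The coefficients are meromorphic in $s$. Up to an overall sign they are the same for retarded and advanced waves.

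\begin{lemma}\label{pos}
The $p_j$ are rational in $z$ and have no non-real poles. Moreover, $f_1$ is a polynomial in $z$.
\end{lemma}

\pf Let $z,z'$ belong to the two sources. The terms of order $\varepsilon^2$ in (\ref{tail}) are Gaussian integrals with weight $e^{-i(z-z')|x|^2}$. Each contains at most two factors from the expansion of the fronts. So it comes from a derivative $\delta^{(k)}$ with $k\le K+2$, multiplied by a polynomial of degree $2k\le4h+6$.

Multiply by $(z-z')^{2h+4}$. The product of the two first-order waves gives a nonzero constant times
\[
P(z,z')=\sum_{j,k}\big(i(z-z')\big)^{j+k}\int\bar p_k(z',x)\cdot p_j(z,x)\,e^{-|x|^2}d^2x\,,
\]
where $\bar p_k(z')=\overline{p_k(\bar z')}$. Every other term contains a flat wave. Hence
\begin{equation}\label{sep}
P(z,z')=\sum_{j\ge0}\alpha_j(z)z'^j+\sum_{j\ge0}z^j\beta_j(z')\,,
\end{equation}
with finite sums. On the other hand,
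\begin{equation}\label{norm}
P(z,\bar z)=\int\Big|\sum_j(-2\,{\rm Im}\,z)^jp_j\Big|^2e^{-|x|^2}d^2x
\end{equation}
is a positive definite form in $(p_0,p_1,p_2)$ when $z$ is not real.

The identity (\ref{sep}) extends to the Zariski closures of the data. Take two generic values of $(p_0,p_1,p_2)$ over the same non-real $z$, and form the double difference of (\ref{sep}) with their conjugates. The right side cancels, so the two values agree by (\ref{norm}). Thus the $p_j$ are rational.

By (\ref{sep}), no Laurent expansion of $P$ contains a monomial with both exponents negative. A non-real pole $z_0$ would produce one at $(z_0,\bar z_0)$, again by (\ref{norm}).

At a real $z_0$, put $\nu=\min_j({\rm ord}_{z_0}p_j+j)$. The lowest homogeneous part of $P$ at $(z_0,z_0)$ has degree $2\nu$. For $z'=\bar z$ it is nonnegative and not identically zero. Its mean over a circle shows that the coefficient of $(z-z_0)^\nu(z'-z_0)^\nu$ is positive. So $\nu\ge0$, and $p_0$ is regular at $z_0$. \qed

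\noindent{\bf The shear.} The cubic $f_1$ is, up to a constant, the integral of $g_1(k,k)$ along the straight ray from $(s,0,0)$ to $\Sigma$. A change of coordinates or of conformal scale alters it by a polynomial in $z$. So the coefficient of $s$ in its Laurent series is a universal linear function of the jet of the linearized Weyl tensor. By Lemma \ref{pos} this coefficient is zero.

By its weights under dilation, boost and rotation, its part of spin weight 3 is a multiple of $(\nabla_m\Psi)_0$. Its part of spin weight 1 is a combination of $(\nabla_{\bar m}\Psi)_0$ and $(\nabla_l\Psi)_1$. Neither function is trivial, because for $g_1=H(x)du^2$, with $H$ cubic, the coefficient is a nonzero multiple of $H$. Since $\Psi_0\equiv0$, we obtain
\[
\sigma\Psi_1=0\,,\qquad c_1\nabla_l\Psi_1+c_2\rho\Psi_1=0\,,
\]
with universal constants $(c_1,c_2)\neq(0,0)$.

These equations hold in every scale with $\Phi_{00}=0$. A change of such a scale shifts ${\rm Re}\,\rho$ arbitrarily at a point, while $\nabla_l\Psi_1-3\rho\Psi_1$ is conformally covariant. Therefore
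\begin{equation}\label{sf}
\sigma=0\,,\qquad\nabla_l\Psi_1=3\rho\Psi_1\,.
\end{equation}

\noindent{\bf The twist.} Suppose that $\rho\neq\bar\rho$. Sachs' equation and (\ref{sf}) give $\rho=-1/(u-u_0)$ and $\Psi_1=c\rho^3$, with $u_0$ non-real and $c\neq0$.

Let $\Delta$ be the density on $\Sigma$ of the rays from the source, relative to the natural measure on its sky. By geometrical optics, the squared leading amplitude is $\Delta\,(\partial_sf)^{2h}$, apart from factors determined by $df$ and the metric on $\Sigma$. To first order these factors are polynomial in $z$. By Lemma \ref{pos}, the first-order term $\Delta_1$ of $\log\Delta$ has no non-real pole.

Now $\Delta_1$ is linear in $g_1$, and modulo polynomials in $z$ it depends only on the linearized Weyl tensor. Consider first $g_1=2u^2dw\,dx^1$, for which $\Psi_0=0$ and $\Psi_1$ is a nonzero constant. With $k_w=1$, the Hamiltonian is $k_u-\frac12(k_1-\varepsilon u^2k_u)^2-\frac12k_2^2$. To first order, the measure on the sky is $(1-\varepsilon s^2k_1)\,dk_1dk_2$, and
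\[
\det\frac{\partial(x^1,x^2)}{\partial(k_1,k_2)}=s^2\big(1-\tfrac43\varepsilon s^2k_1\big)\,,\qquad k_1=x^1/s+O(\varepsilon)\,.
\]
Hence $\Delta_1=\frac13sx^1=-(\zeta+\bar\zeta)/(12z)$. By their spin weights, the two terms belong to the two chiral parts of the Weyl tensor.

The complex conformal map
\[
(u,w,x)\mapsto\Big(\frac u{1-u/u_0}\,,\ w+\frac{|x|^2}{2(u_0-u)}\,,\ \frac x{1-u/u_0}\Big)
\]
preserves $\Sigma$ and replaces $z$ by $z-z_0$, where $z_0=-1/(2u_0)$. It takes the chiral field with $\Psi_1=c\rho^3$ to one with constant $\Psi_1$. So the corresponding part of $\Delta_1$ has a pole at the non-real point $z_0$. This contradiction shows that $\rho=\bar\rho$.

\medskip
\noindent{\bf The Bach tensor.} We may now rescale so that $\rho=0$. The metric has Kundt's form \cite[Ch.~31]{ste},
\[
ds^2=2\,dw\,(dr+W_idx^i+H\,dw)-E^{-2}|dx|^2\,,\qquad\partial_rE=0\,.
\]
Here $\Psi_1$ is a nonzero constant multiple of $E\,\partial_r^2(W_1+iW_2)$. By (\ref{sf}), $W$ is a polynomial in $r$ of degree exactly two.

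Give $\partial_r$, $\partial_w$, $W$ and $H$ the boost weights $1$, $-1$, $-1$ and $-2$. The component $B_{rr}$ has weight 2 and contains four derivatives. It is therefore a combination of $\partial_r^4H$ and $E^2|\partial_r^2W|^2$. The first coefficient is nonzero, by (\ref{b1}) below. So (\ref{bach}) implies that $H$ is a polynomial in $r$ of degree at most four.

The metric now extends to all $r$ and remains Bach-flat. Replace $(w,r,x)$ by $(\varepsilon^3w,r/\varepsilon,\varepsilon x)$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. After a linear change of coordinates the limit is
\begin{equation}\label{lim}
-ds^2=2\,dw\,dr-\mu r^4dw^2+(dx+r^2dw)^2+dy^2\,,
\end{equation}
with $\mu$ constant. It must be Bach-flat. The Appendix shows that it is not, for any $\mu$. This proves Proposition \ref{p2}, and with it the Main Theorem. \qed

\section*{Appendix}

We compute two components of the Bach tensor of $g_3+dy^2$, where
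\[
g_3=2\,dw\,dr-f(r)\,dw^2+(dx+a(r)\,dw)^2\,.
\]
Put $K=-f''/2$. The Kaluza--Klein formulae give the scalar curvature $R$ and the trace-free Ricci tensor $Z$ of $g_3$:
\[
R=2K+\tfrac12a'^2\,,\qquad Z_{ij}Z^{ij}=\tfrac23(K+a'^2)^2-\tfrac12fa''^2\,.
\]
The square of the Weyl tensor of the product is $2Z_{ij}Z^{ij}$, and the Bach tensor is a constant multiple of the gradient of its integral. Varying $f$, and then the conformal factor of $g_3$, we find that $B_{rr}=0$ and $B_{yy}=0$ read
\begin{align}
\tfrac23(K+a'^2)''+\tfrac12a''^2&=0\,,\label{b1}\\
Z_{ij}Z^{ij}+\tfrac13(fR')'&=0\,.\label{b2}
\end{align}
For (\ref{lim}) we have $f=\mu r^4$ and $a=r^2$. Equation (\ref{b1}) gives $\mu=11/12$. Then $Z_{ij}Z^{ij}=-\frac13r^4$ and $R=-9r^2$, so the left side of (\ref{b2}) equals $-\frac{167}6r^4$, which is not zero.

\end{document}
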